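# A short proof that associated primes of powers of edge ideals persist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martínez-Bernal, Morey and Villarreal proved that the associated primes of the powers of an edge ideal form an ascending chain. Their proof rests on the Tutte–Berge formula. We give a self-contained proof, less than a page long, that works by cancelling variables in products of edges and quotes no theorem of graph theory. It applies to every ideal generated by quadratic monomials, and it gives a local strengthening of the identity $I^{k+1}:I=I^k$.

## 1. Introduction

Let $R=K[x_1,\dots,x_n]$ be a polynomial ring over a field. Let $E$ be a nonempty set of monomials of degree two, called *edges*, and let $I$ be the ideal they generate. Squares are allowed. When all edges are squarefree, $I$ is the edge ideal of a simple graph.

**Theorem.** *For every $k\ge 1$:*

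*(a) $I^{k+1}:I=I^k$;*

*(b) $\operatorname{Ass}(R/I^k)\subseteq \operatorname{Ass}(R/I^{k+1})$.*

### Previous work

For simple graphs, (b) is the main theorem of Martínez-Bernal, Morey and Villarreal [6, Theorem 2.15], and (a) is their key lemma [6, Lemma 2.12]. Part (b) was known earlier for graphs with a leaf [7]. Reyes and Toledo [8] extended (a) to all quadratic monomial ideals, and Mafi and Saremi [5] also allowed linear generators.

In [6], part (b) is deduced from (a) by localization and a result on sums of ideals in disjoint variables. This implication is now known to take only a few lines; see Herzog and Qureshi [2] and [5, Lemma 2.2]. So the difficulty lies in (a). The shortest earlier proof of (a) known to me is the one in [6], which has four ingredients:

1. the Tutte–Berge formula for the size of a maximum matching;
2. a translation between monomials and matchings in graphs with duplicated vertices [6, Lemmas 2.4 and 2.6];
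3. a theorem on the effect of duplicating an edge, proved by a case analysis of odd components [6, Theorem 2.8];
4. a deficiency count that translates the result back to ideals [6, Lemma 2.12].

Part (b) also follows from stronger results with longer proofs. Lam and Trung [3] describe $\operatorname{Ass}(R/I^k)$ completely, using theorems of Gallai and Lovász on factor-critical graphs and ear decompositions. The recent preprint [9] deduces (b) from its results on the depth of powers of edge ideals.

### What is new

The contribution is the proof of (a). All four ingredients above are replaced by two lemmas on monomials, each proved in a few lines. The proof uses no min–max theorem, auxiliary graph, connected components, parity argument or localization.

The proof also examines only three edges, all close to a vertex chosen in advance. This gives a stronger form of (a), stated in Section 3, which I have not seen in the literature.

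The underlying exchange idea is classical. Lemma 2 is a monomial version of a special case of the exchange property of the matching matroid of Edmonds and Fulkerson [1]. Using exchanges to move two uncovered vertices toward each other is the idea of the usual proof of Gallai's lemma; see [4, §3.1]. The new observation is that a counterexample to (a) directly supplies a walk of length three along which two exchanges give a contradiction.

## 2. The proof

The letters $a,b,p,q,s,t,x,y,z$ denote variables, **not necessarily distinct**, and $u,v,w$ denote monomials. Put $I^0=R$. A monomial lies in $I^r$ exactly when it is a monomial times a product of $r$ edges, with repetitions allowed.

Let $r\ge0$ and let $m$ be a monomial with $m\notin I^{r+1}$. Call $w$ **spare** if $m\in wI^r$. A divisor of a spare monomial is spare. Since $m\notin I^{r+1}$, **no edge is spare**.

**Lemma 1.** *If $mxy\in I^{r+2}$, then there are edges $xp$ and $yq$ such that $pq$ is spare.*

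*Proof.* Write $mxy=u\,e_1\cdots e_{r+2}$ with edges $e_i$. Cancel $x$ and then $y$ from the factors on the right. Since $m\notin I^{r+1}$, this must break two of the factors $e_i$, say $e_1=xp$ and $e_2=yq$. What remains is $m=pq\,u\,e_3\cdots e_{r+2}$. ∎

**Lemma 2.** *If $x$ and $pq$ are spare, then $xp$ or $xq$ is spare.*

*Proof.* We use induction on $r$, for all $m$ at once. Write
$$m=pq\,u\,e_1\cdots e_r=x\,v\,f_1\cdots f_r$$
with edges $e_i,f_i$. If $x$ divides $pqu$, as it must when $r=0$, then $xp$ or $xq$ divides $pqu$ and we are done.

Otherwise $x$ divides some $e_i$, say $e_1=xt$. Cancelling $x$ shows that $t$ divides $vf_1\cdots f_r$. The edge $xt$ is not spare, so $t\nmid v$, and we may assume $f_1=tz$. Then
$$m':=\frac{m}{xt}=pq\,u\,e_2\cdots e_r=z\,v\,f_2\cdots f_r ,$$
and $m'\notin I^r$ because $m\notin I^{r+1}$. By induction, $m'\in zsI^{r-1}$ for some $s\in\{p,q\}$. Hence
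$$m=xt\,m'\in xs\,(tz)\,I^{r-1}\subseteq xs\,I^r. \qquad ∎$$

**Proof of (a).** The ideal $I^{k+1}:I$ is a monomial ideal containing $I^k$. Suppose it contains a monomial $m\notin I^k$, and put $r=k-1$. Then Lemma 1 applies to every edge. We apply it three times.

- Any edge $ab$ gives an edge $ax$ with $x$ spare.
- The edge $xa$ gives an edge $xy$ with $y$ spare.
- The edge $xy$ gives edges $xp$ and $yq$ with $pq$ spare.

Apply Lemma 2 to $x$ and $pq$. The edge $xp$ is not spare, so $xq$ is spare. Now apply Lemma 2 to $y$ and $xq$. It shows that $yx$ or $yq$ is spare. Both are edges, a contradiction. ∎

**Proof of (b).** This is the standard argument, as in [5, Lemma 2.2]. Let $P=I^k:c$ be a prime ideal, where $c\in R$. By (a),
$$P=(I^{k+1}:I):c=\bigcap_{e\in E}\,(I^{k+1}:ce).$$
A prime ideal that is a finite intersection of ideals contains their product, and so equals one of them. Thus $P=I^{k+1}:ce$ for some edge $e$, and $P\in\operatorname{Ass}(R/I^{k+1})$. ∎

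This completes the proof of the Theorem.

## 3. Two by-products

### The edges near one vertex suffice

Call $x$ a *neighbour* of $a$ if $ax$ is an edge.

**Corollary.** *Let $a$ be any variable that has a neighbour, and let $J_a$ be the ideal generated by the edges that contain a neighbour of $a$. Then*
$$I^{k+1}:J_a=I^k\qquad\text{for all }k\ge1.$$

*Proof.* Since $J_a\subseteq I$, the left side is a monomial ideal containing $I^k$. Run the proof of (a), starting from an edge $ab$ at the given $a$. It uses the hypothesis $me\in I^{k+1}$ only for the three edges $e=ab,\ xa,\ xy$. Each contains $b$ or $x$, and these are neighbours of $a$. ∎

The edges containing $a$ itself do not always suffice. Take two disjoint triangles, on $x_1,x_2,x_3$ and on $y_1,y_2,y_3$, and a seventh vertex $a$ joined to $x_1$ and $y_1$. The monomial $m=x_1x_2x_3y_1y_2y_3$ is not in $I^3$, because two disjoint triangles have no perfect matching. However,
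$$m\cdot ax_1=(x_1x_2)(x_1x_3)(ay_1)(y_2y_3)\in I^4,$$
and $m\cdot ay_1\in I^4$ by symmetry.

### The combinatorial theorem of [6]

The matching theorem from which [6] derives (a) can now be read off from (a).

Let $G$ be a simple graph with at least one edge. Write $\nu(G)$ for its matching number and $\operatorname{def}(G)=|V(G)|-2\nu(G)$ for its deficiency. For an edge $f$, let $G^f$ be obtained by successively duplicating the two ends of $f$. The two new vertices are adjacent, so $\nu(G^f)\ge\nu(G)+1$.

Put $m=x_1\cdots x_n$ and $r=\nu(G)$, so that $m\notin I^{r+1}$. By (a), some edge $f$ satisfies $mf\notin I^{r+2}$. A matching of size $r+2$ in $G^f$ would give a product of $r+2$ edges dividing $mf$. Hence, for this $f$,
$$\nu(G^f)=\nu(G)+1,\qquad\text{that is,}\qquad \operatorname{def}(G^f)=\operatorname{def}(G).$$
In particular, if $\operatorname{def}(G^f)=\delta$ for every edge $f$, then $\operatorname{def}(G)=\delta$. This is the nontrivial assertion of [6, Theorem 2.8].

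## References

[1] J. Edmonds and D. R. Fulkerson, *Transversals and matroid partition*, J. Res. Nat. Bur. Standards Sect. B **69B** (1965), 147–153.

[2] J. Herzog and A. A. Qureshi, *Persistence and stability properties of powers of ideals*, J. Pure Appl. Algebra **219** (2015), 530–542.

[3] H. M. Lam and N. V. Trung, *Associated primes of powers of edge ideals and ear decompositions of graphs*, Trans. Amer. Math. Soc. **372** (2019), 3211–3236; arXiv:1506.01483.

[4] L. Lovász and M. D. Plummer, *Matching Theory*, Annals of Discrete Mathematics **29**, North-Holland, 1986.

[5] A. Mafi and H. Saremi, *Strong persistence and associated primes of powers of monomial ideals*, arXiv:2202.05319 (2022).

[6] J. Martínez-Bernal, S. Morey and R. H. Villarreal, *Associated primes of powers of edge ideals*, Collect. Math. **63** (2012), 361–374; arXiv:1103.0992.

[7] S. Morey and R. H. Villarreal, *Edge ideals: algebraic and combinatorial properties*, in Progress in Commutative Algebra 1, De Gruyter, 2012, 85–126; arXiv:1012.5329.

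[8] E. Reyes and J. Toledo, *On the strong persistence property for monomial ideals*, Bull. Math. Soc. Sci. Math. Roumanie **60(108)** (2017), 293–305. Theorem 3, cited here as quoted in [5].

[9] *Depth formulas and monotonicity for powers of edge and complementary edge ideals*, preprint, arXiv:2612.10682 (2026), Section 5. Consulted in excerpt only.
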